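\documentclass[aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Lt}{\mathsf{L}}
\newcommand{\Rt}{\mathsf{R}}

\begin{document}

\title{Exact results for freezing and persistence in the zero temperature Ising model with second neighbour interaction in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the zero temperature quench of the square lattice Ising ferromagnet with first and second neighbour couplings $1$ and $\kappa\ge0$. All final states on the $L\times L$ torus are determined for $\kappa\le2$. They include patchworks of tilted rectangles, which make the entropy of frozen states extensive for even $L$ as soon as $\kappa>1$. Iso-energetic active states and local anti-ferromagnetic motifs survive if and only if $\kappa>2$. The freezing probability is at most $1/2$ for $\kappa\le2$. For every $\kappa$ and small initial minority fraction $x$, the persistence probability of the minority spins satisfies $-\ln P_{min}(t)\asymp\sqrt{t\ln(1/x)}$. This gives the exact order of the decay, sharpening the bounds $t^{1/2\pm\epsilon}$ of Fontes, Schonmann and Sidoravicius for $\kappa=0$. An exponential cutoff in $P_{min}$ is excluded for every $x$. For small $x$, the exit and freezing probabilities are both $x^{\Theta(L)}$.
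\end{abstract}

\maketitle

\section{Introduction}

A ferromagnet quenched to zero temperature orders by the growth of domains \cite{bray}, but a finite sample need not reach a ground state. With nearest neighbour interaction in two dimensions it can freeze into stripes, and in three dimensions it can wander for ever among states of equal energy \cite{spirin}. A correspondence with critical percolation predicts the probability of stripes \cite{barros}, and of the staircase states that appear for longer ranged interactions \cite{olejarz}.

Mullick and Sen \cite{ms} simulated the square lattice model with a second neighbour coupling of relative strength $\kappa$. For $0<\kappa\le2$ they found only stripes and staircases. For $\kappa>2$ they also found local anti-ferromagnetic motifs and iso-energetic active states. They suggested that the motifs may occur, more rarely, for $1<\kappa<2$ too. Simulations cannot settle such questions, since a state may exist and yet be seldom reached.

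Another quantity of interest is the persistence probability $P_{min}(t)$ of the minority spins, whose initial fraction is $x<1/2$. In \cite{ms} it was fitted to $t^{-\gamma}e^{-t/\tau}$, and the fitted parameters were taken to indicate different universality classes for $\kappa=0$ and $\kappa>0$. The best rigorous bounds known to us are those of Fontes, Schonmann and Sidoravicius \cite{fss}. For $\kappa=0$, small $x$ and any $\epsilon>0$, they place the minority density between $\exp(-t^{1/2+\epsilon})$ and $\exp(-t^{1/2-\epsilon})$ at large $t$. Blanquicett \cite{blanq} obtained a stretched exponential upper bound, with an unspecified exponent, for general rules that erode droplets in polynomial time. Gheissari and Sly \cite{gs} recently proved ordering from strongly biased states at positive temperature.

In the present paper we find all final states for $\kappa\le2$. A family not reported in \cite{ms} appears at $\kappa=1$, and $\kappa=2$ is proved to be the exact threshold for motifs and for active states. We then determine the order of $\ln P_{min}$ in both $t$ and $x$, for small $x$ and uniformly in $\kappa$. This removes the $\epsilon$ from both bounds of \cite{fss}. Corresponding bounds follow for the exit probability.

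\section{Model and quantities calculated}

The Hamiltonian is
\begin{equation}
H=-\sum_{\langle v,w\rangle}S_vS_w-\kappa\sum_{\langle v,w'\rangle}S_vS_{w'},\qquad \kappa\ge0,
\end{equation}
where the sums run over first and second (diagonal) neighbours. Sites are written $v=(i,j)$, and distances are in the maximum norm. A spin has \emph{type} $(a,b)$ if $a$ of its first neighbours and $b$ of its second neighbours are opposite to it. Flipping it costs
\begin{equation}
\Delta H=4\,[(2-a)+\kappa(2-b)].
\label{cost}
\end{equation}
The spin is \emph{stable}, \emph{undecided} or \emph{unstable} when $\Delta H$ is positive, zero or negative. It then flips at rate $0$, $1/2$ or $1$ respectively. Initially the spins are independently up with probability $x$.

For every $\kappa$, a spin with $a\le1$ and $b\le2$ is stable, while a spin with $a\ge2$ and $b\ge2$ can flip. In particular, if all up spins lie in axis-parallel rectangles at mutual distance at least $3$, they stay in these rectangles, and each rectangle evolves on its own.

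We realise the dynamics by four independent Poisson processes of rate $1/2$ at each site. Let $h$ be the local field. Two kinds of \emph{raising} marks set the spin up, one if $h\ge0$ and the other if $h>0$. Two kinds of \emph{lowering} marks act symmetrically. The same marks are used for all initial states. The trajectory is monotone: it increases with the initial state and the raising marks, and decreases with the lowering marks. Events that are increasing in this sense are positively correlated, by the Harris--FKG inequality \cite{fkg}.

On the $L\times L$ torus the system ends in a closed communicating class of configurations, which we call a \emph{final class}. A final class with one member, other than a ground state, is a \emph{frozen state}. A final class with several members is \emph{active}. The exit probability $E(x)$ is the probability of ending with all spins up. The freezing probability $f_p$ is that of reaching neither ground state, and $f_a\le f_p$ is that of ending in an active class. A spin with $a=4$ is an \emph{anti-ferromagnetic motif}.

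On the infinite lattice we consider
\begin{equation}
P_{min}(t)=\Pr[S_0(s)=+1\text{ for all }s\le t],\qquad
Q(t)=\Pr[S_0(s)=+1\text{ for some }s\ge t].
\end{equation}
The density of up spins at time $t$ lies between these two. The letters $c,C$ denote positive constants independent of $\kappa,x,t,L$, whose values may change from line to line.

\section{Results and analysis}

\subsection{Freezing phenomena}

We identify a configuration on the torus with its periodic extension when convenient. A \emph{domain} is a maximal set of equal spins connected by first neighbour bonds. A $2\times2$ plaquette is \emph{crossed} if the spins alternate around it. A \emph{tilted $m\times n$ rectangle}, $m,n\ge1$, is the set of sites in the convex hull of four corner sites $z$, $z+(m,m)$, $z+(n,-n)$ and $z+(m+n,m-n)$. A \emph{patchwork} is a configuration in which every domain is a tilted rectangle and every corner lies in a crossed plaquette.

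\begin{theorem}\label{class}
Let $0\le\kappa\le2$ and $L\ge6$. There are no active classes, and the frozen states are exactly the following:
\begin{enumerate}
\item[(i)] horizontal or vertical stripes, all of width at least $2$;
\item[(ii)] for $\kappa>0$, staircase states, in which the spin depends only on $i+j$ or only on $i-j$ and all bands have width at least $3$;
\item[(iii)] for $\kappa>1$ and even $L$, the two perfect anti-ferromagnetic states;
\item[(iv)] for $\kappa>1$ and even $L$, the patchworks with no $1\times1$ rectangle if $\kappa<2$, and those with all $m,n\ge2$ if $\kappa=2$.
\end{enumerate}
In particular, anti-ferromagnetic motifs survive only in the two states (iii).
\end{theorem}

\begin{proof}
No configuration in a final class has an unstable spin. Let $\sigma$ be a member of the class with the most up spins. All its down spins are stable. We use three rules:
\begin{enumerate}
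\item[(R1)] in every member of the class, $a\ge3$ implies $b\le1$;
\item[(R2)] in $\sigma$, a down spin with $a\ge2$ has $b\le1$;
\item[(R3)] in $\sigma$, $a=4$ implies $b=0$.
\end{enumerate}
These follow directly from Eq.~(\ref{cost}), except that for $\kappa=2$ we must exclude an up spin of type $(4,1)$.

\emph{Step 1: the exceptional case.} Let $\kappa=2$ and suppose there is such a spin at the origin, with its down second neighbour at $(1,1)$. Flipping the origin gives a member $\sigma'$ of the class. In $\sigma'$ the up spin $(-1,-1)$ has $a\ge2$, hence $b\le2$. So one of $(-2,0)$, $(0,-2)$ is up, and by reflection we take it to be $(-2,0)$.

In $\sigma$ the down spin $(-1,0)$ now has $a=4$, so $(-2,\pm1)$ are down. The spins $(-1,\pm1)$ then have $a\ge3$, and (R1) in $\sigma'$ makes $(0,\pm2)$ up. Next $(0,-1)$ has $a=4$ in $\sigma$, so $(1,-2)$ is down. Applying (R1) to $(1,-1)$ in $\sigma'$ makes $(2,0)$ up. The down spin $(1,1)$ therefore has $b\ge3$ in $\sigma$ and is not stable. This contradiction proves (R3).

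\emph{Step 2: crossed plaquettes.} By (R1) and (R3), a spin of $\sigma$ with $a\ge3$ and $b\ge1$ has type exactly $(3,1)$. We call this the forcing rule.

By (R3), the crossed plaquettes at a site number zero, one, two sharing a side, or four. Hence their union consists of disjoint axis-parallel rectangles, possibly unbounded. If it is the whole plane, $\sigma$ is anti-ferromagnetic, and stability of the type $(4,0)$ means $\kappa>1$. Assume that it is not.

A site in the interior of a side of such a rectangle has $a=3$, and agrees with its outer first neighbour. Three consecutive sites of this kind would give the middle one $b\ge2$. So every side has length at most $3$.

Suppose that the top side is $(0,0),\dots,(k,0)$ with $k=2$ or $3$, and put $s=\sigma(0,0)$. Then $\sigma(1,1)=-s$. By (R1) at $(1,0)$, one of $(0,1)$, $(2,1)$ has spin $-s$. For $k=3$ it must be $(0,1)$, and for $k=2$ we may assume so by reflection. The forcing rule at $(0,0)$ gives $\sigma(-1,0)=\sigma(-1,-1)=s$. At $(0,-1)$ it then gives $\sigma(0,-2)=\sigma(1,-2)=-s$. The value at $(0,-2)$ shows that the rectangle has height $1$. But then $(1,-1)$ is interior to the bottom side, so $\sigma(1,-2)=s$, a contradiction.

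Thus every crossed plaquette is isolated. Take one with down spins at $(0,0)$ and $(1,1)$. By (R2) and reflection we may assume that $(1,-1)$ is down. Isolation makes $(0,-1)$ down. The forcing rule at $(1,0)$, $(1,1)$, $(0,1)$ and $(0,0)$, in this order, gives the following \emph{pinwheel} on $[-1,2]^2$:
\begin{equation}
\begin{matrix}
+&-&-&-\\
+&+&-&+\\
+&-&+&+\\
-&-&-&+
\end{matrix}
\label{pin}
\end{equation}
We call its four central spins \emph{tips}. They have type $(3,1)$, so pinwheels require $\kappa>1$.

\emph{Step 3: shapes of domains.} Regard an up domain $D$ on the torus as a union of unit squares, with corners rounded so that diagonal contacts are broken. Traverse its walls with $D$ on the left, and record the left and right turns $\Lt,\Rt$. The Gauss--Bonnet formula reads
\begin{equation}
\#\Lt-\#\Rt=4\chi(D),
\label{gb}
\end{equation}
where $\chi$ is the Euler characteristic.

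A right turn goes round a down spin with $a\ge2$ whose second neighbour across the turn is up. By (R2) its other second neighbours are down. Hence every $\Rt$ is immediately preceded and followed by an $\Lt$. Each wall therefore has $\#\Lt\ge\#\Rt$, with equality only if it is straight or a perfect staircase. By Eq.~(\ref{gb}), $D$ is the whole torus, an annulus with two such walls, or a disc.

The wall of a disc consists of four zigzags $\Lt(\Rt\Lt)^k$, possibly separated by straight pieces. Two immediately successive left turns go round a spin with $a\ge3$. By (R1) one of the two plaquettes is crossed, so this spin is a tip. Conversely, by (\ref{pin}), a wall meets a crossed plaquette only within a sequence $\Rt\Lt\Lt\Rt$.

A disc without tips has no up second neighbour outside itself. In a planar copy of it, the rightmost spin of the top row has $a,b\ge2$ and can flip. Repeating this removes the disc, and the last flip lowers the energy. So every disc has a tip.

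Let a zigzag start at a tip $z_0$ and turn left round $z_1,\dots,z_k$, which are consecutive sites on a diagonal. Suppose that it is followed by a straight piece. Each of $z_1,\dots,z_k$ has $a\ge2$ and a down second neighbour across its turn. The next site on the diagonal after $z_k$ is also down. Hence $z_k,z_{k-1},\dots,z_1$ can be flipped in turn. This leaves $z_0$ with type $(3,2)$, contrary to (R1). So the zigzag ends at another tip. Going round the wall, we find that every up disc is a tilted rectangle with a pinwheel at each corner.

A wall of a down domain that runs along such a rectangle reaches a pinwheel, turns round a down tip, and continues along a side of an up rectangle. It therefore has positive total turning. All other walls of down domains are straight or staircases, with zero turning. By Eq.~(\ref{gb}), a down domain adjacent to an up rectangle is a disc, hence also a tilted rectangle, and its neighbours are up rectangles. Thus a single up disc makes $\sigma$ a patchwork.

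\emph{Step 4: sizes.} In a patchwork, corners have $a=3$, $b\le1$, and other sites on the sides have $a=2$, $b\le1$. These are stable for $\kappa>1$. An interior site has $a=0$, and $b$ is the number of sides it adjoins. So it is stable if $m,n\ge2$. The centre of a $1\times1$ rectangle has type $(0,4)$ and is unstable. A $1\times n$ rectangle with $n\ge2$ has a line of interior sites, of type $(0,3)$ at the ends and $(0,2)$ in between. These are stable for $\kappa<2$. For $\kappa=2$ they can be flipped in succession until the last is unstable. This gives the conditions in (iv).

The corners of one rectangle share the parity of $i+j$. In a pinwheel the up tips have one parity and the down tips the other. Since adjacent rectangles share a pinwheel, all up corners lie on one sublattice and all down corners on the other. In particular $L$ is even.

If there is no up disc, the walls are disjoint straight lines or staircases, and so are parallel. Boundary spins of a staircase have $a=2$, so these walls need $\kappa>0$. A diagonal band of width $1$ would contain crossed plaquettes, which are absent here. In a stripe of width $1$ or a diagonal band of width $2$, any spin can flip, and its flip makes a first neighbour in the band unstable. For the remaining widths, every spin has $a\le1$, $b\le2$ or, in a staircase state, $a=2$, $b\le1$. This gives (i) and (ii).

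In every surviving case all spins are stable, so the class is $\{\sigma\}$. The same checks show that all the listed states are frozen.
\end{proof}

We next count the final classes and treat $\kappa>2$. Let $N_k=\sum\lambda^L-2$, where the sum is over the $2k$ roots of $\lambda^k-\lambda^{k-1}=\pm1$.

\begin{theorem}\label{count}
(a) Let $L\ge6$. For $0<\kappa\le1$, and for $0<\kappa\le2$ if $L$ is odd, there are exactly $2N_2+2N_3\sim2[(1+\sqrt5)/2]^L$ frozen states.

(b) For $\kappa>1$ and large even $L$ there are at least $e^{cL^2}$ frozen patchworks.

(c) For $\kappa>2$ and every $L\ge31$ there are active classes, and frozen states with local anti-ferromagnetic motifs. For large $L$ there are at least $e^{cL^2}$ of each.
\end{theorem}

\begin{proof}
(a) We count cyclic sign sequences whose runs have length at least $k$, as was done for stripes in \cite{spirin}. The transfer matrix that records the sign and the current run length, capped at $k$, has characteristic polynomial $(\lambda^k-\lambda^{k-1})^2-1$. Omitting the two constant sequences leaves $N_k$. Now apply Theorem~\ref{class}.

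(b) Use the coordinates $u=i+j$, $w=i-j$, in which sites are the integer points with $u+w$ even. Choose an $L$-periodic set of even integers $\dots<U_0<U_1<\dots$ with gaps between $8$ and $14$, and put $W_\beta=U_\beta+1$. Make the spins
\begin{align*}
&\text{up on }[U_\alpha,U_{\alpha+1}]\times[W_\beta+1,W_{\beta+1}-1]&&\text{for even }\alpha+\beta,\\
&\text{down on }[U_\alpha+1,U_{\alpha+1}-1]\times[W_\beta,W_{\beta+1}]&&\text{for odd }\alpha+\beta.
\end{align*}
These tilted rectangles cover each integer point once, except the points $(U_\alpha,W_\beta)$, which are centres of crossed plaquettes. This is a patchwork.

Now shorten one up rectangle by $2$ at both ends in $u$ and lengthen it by $2$ at both ends in $w$. Move the facing sides of its four down neighbours accordingly. The uncovered point $(U_{\alpha+1},W_{\beta+1})$ moves to $(U_{\alpha+1}-1,W_{\beta+1}+1)$ and is again surrounded by four corners. The other three behave symmetrically, so we still have a patchwork. This move can be made independently at $cL^2$ well separated rectangles. All rectangles keep $m,n\ge2$, so the types listed in Step 4 are stable for every $\kappa>1$.

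(c) For $\kappa>2$ every spin with $b\le1$ is stable. Take three up diagonals, then an odd number (at least three) of alternating diagonals beginning and ending with down, then three up diagonals. Every spin in this band has $b\le1$, or $a=0$ and $b\le2$, whatever lies outside. So the band is stable. With $25$ alternating diagonals it has width $31$ and contains an anti-ferromagnetic $13\times13$ box. Likewise, three or four up diagonals and one alternating run fill the torus with a frozen state, which for large $L$ contains $cL^2$ disjoint boxes of this kind.

Centre such a box at $p=(0,0)$. By spin reversal, suppose that its even sites are up. Put $q=(0,1)$, $e_1=(1,1)$, $e_2=(1,-1)$ and
\[
D_1=\{p+\alpha e_1+\beta e_2\},\qquad D_2=\{q-\alpha e_1-\beta e_2\},\qquad \alpha,\beta\in\{0,1,2\}.
\]
Reverse $D_1$ alone. Its spins then have $a=0$, $b\le2$, and all other affected spins have $b\le1$. So every spin remains stable.

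Now reverse both $D_1$ and $D_2$. The only first neighbour bonds between them are $\{p,q\}$, $\{p,q-e_1\}$ and $\{p+e_1,q\}$. Whatever the values of $S_p$ and $S_q$, the other spins of $D_1\cup D_2$ have $a\le1$, $b\le2$, and the affected spins outside have $b\le1$. All of these are stable. The fields at the two remaining sites are $h_p=S_q-1$ and $h_q=S_p+1$. Hence $(S_p,S_q)$ moves for ever through
\[
(+,+)\leftrightarrow(-,+)\leftrightarrow(-,-).
\]
Each box can independently be left alone, have $D_1$ reversed, or carry this blinker. This gives both counts.
\end{proof}

The classification also bounds the probability of freezing. Positive correlations were applied earlier to blocked states, for another purpose, by Camia \cite{camia}.

\begin{theorem}\label{half}
For $0\le\kappa\le2$, $L\ge6$ and every $x$, we have $f_p^2\le4E(x)E(1-x)$. In particular $f_p\le1/2$.
\end{theorem}

\begin{proof}
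Let $\mathcal A$ consist of the horizontal stripes, the staircases along $(1,1)$, the anti-ferromagnetic state with even sites up, and the frozen patchworks with even up corners. A quarter turn about a plaquette centre exchanges $\mathcal A$ with the set $\mathcal B$ of remaining frozen states. Each set therefore has probability $f_p/2$.

The even sites of the plane with their diagonal bonds form a planar graph. In this graph each state of $\mathcal A$ has an infinite periodic path of up spins, and each state of $\mathcal B$ has one of down spins. Anti-ferromagnetic states and patchworks have such paths in two different directions. For a patchwork, follow successive rectangles from left corner to right corner, or from bottom corner to top corner. Given a state from each set, we can thus choose non-parallel paths, and these must share a site. So no state of $\mathcal A$ lies below a state of $\mathcal B$. By rotation the converse also holds.

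It follows that ``the final state is all up or in $\mathcal A$'' is an increasing event, and likewise for $\mathcal B$. The FKG inequality gives $E(x)\ge[E(x)+f_p/2]^2$. Since $E(x)+E(1-x)+f_p=1$, this is $f_p^2\le4E(x)E(1-x)$. The right side is at most $(1-f_p)^2$.
\end{proof}

The value measured in \cite{ms} at $x=1/2$ is about $0.38$ for $0<\kappa\le2$.

\subsection{Persistence probability}

\begin{theorem}\label{pers}
There are constants $x_0,c,C>0$ such that the following hold for every $\kappa\ge0$, with $\Lambda=\ln(1/x)$:
\begin{align}
P_{min}(t)&\ge \exp\big(-C\sqrt{\Lambda t}\,\big)&&\text{for }0<x\le\tfrac12,\ t\ge\Lambda,\label{low}\\
P_{min}(t)\le Q(t)&\le \exp\big(-c\sqrt{\Lambda t}\,\big)&&\text{for }0<x\le x_0,\ t\ge0.\label{up}
\end{align}
\end{theorem}

The scale comes from a balance of two costs. Creating a minority droplet of size $\ell$ has probability about $e^{-C\Lambda\ell}$, and keeping it until time $t$ has probability about $e^{-Ct/\ell}$. We first prove two lemmas on single droplets.

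Both lemmas use the mapping of an interface to an exclusion process. This is classical for $\kappa=0$ \cite{rost} and was extended to further neighbours by Krapivsky and Olejarz \cite{ko}. We verify the form we need. For $\kappa>0$, start with up spins on the \emph{wedge} $\{j\le0,\ i+j\le0\}$. Consider configurations whose up spins in row $-k$ are those with $i\le y_k$, for $k\ge0$, where $y_0<y_1<\cdots$. Initially $y_k=k$. Put $y_{-1}=-\infty$.

The last up spin in row $-k$ has type $(2,2)$ if $y_{k-1}\le y_k-2$, and type $(2,1)$ otherwise. The first down spin has type $(2,2)$ if $y_{k+1}\ge y_k+2$, and type $(2,1)$ otherwise. All other spins have $a\le1$, $b\le2$. Hence the $y_k$ perform the symmetric exclusion process with rate $1/2$ in each direction, whatever the value of $\kappa>0$.

For $\kappa=0$ the wedge is the quadrant $\{i,j\le0\}$, with row $-k$ ending at $y_k-k$, and the same process results. In both cases row $-k$ has lost $\lambda_k=k-y_k$ spins, and $\lambda_0\ge\lambda_1\ge\dots\ge0$.

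\begin{lemma}\label{erode}
Start with up spins exactly on a square of side $\ell$. For every integer $K\ge1$, the probability that an up spin remains at time $400K\ell^2$ is at most $e^{-K\ell}$.
\end{lemma}

For $\kappa=0$ this is, up to constants, Theorem 1.3 of \cite{fss}.

\begin{proof}
The square $[-\ell+1,0]^2$ lies in the wedge. Let $N_t$ count the particles on negative sites. If $N_t\ge2\ell$, then $y_{\ell-1}\le-\ell-1$, and by monotonicity the square has been erased.

Let $X_t$ be a rate one simple random walk. By duality, $\langle N_t\rangle=\langle|X_t|\rangle/2$. For $t\ge1$ we have $\langle X_t^2\rangle=t$ and $\langle X_t^4\rangle\le4t^2$, so H\"older's inequality gives $\langle N_t\rangle\ge\sqrt t/4$.

For symmetric exclusion from a deterministic state, the probability that given sites are all empty is at most the product of the individual probabilities (Ref.~\cite{liggett}, Sec.~VIII.1). Write $n_y$ for the occupation numbers and expand $e^{-N_t}=\prod_{y<0}[e^{-1}+(1-e^{-1})(1-n_y)]$. This gives $\langle e^{-N_t}\rangle\le\exp[-(1-e^{-1})\langle N_t\rangle]\le e^{-0.15\sqrt t}$. At $t=400\ell^2$, Markov's inequality yields $\Pr[N_t<2\ell]\le e^{-\ell}$. Up spins never leave the square, so the Markov property and monotonicity extend this to all $K$.
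\end{proof}

\begin{lemma}\label{hold}
If all spins in $[-20\ell,20\ell]^2$ are initially up, where $\ell\ge1$ is an integer, then the origin stays up throughout $[0,t]$ with probability at least $e^{-\pi^2t/\ell}$.
\end{lemma}

\begin{proof}
Consider the exclusion process in a window of sites $1,\dots,\ell+1$, with all sites to the left empty and all to the right full. Stop it when a particle enters or leaves the window. The survival probabilities are the row sums of $e^{-tM}$, where
\[
M=\tfrac12\sum_{y=1}^{\ell}(1-\Pi_{y,y+1})+\tfrac12n_1+\tfrac12(1-n_{\ell+1})
\]
and $\Pi_{y,y+1}$ exchanges two occupation numbers. The matrix $M$ is symmetric and conserves the particle number. In the unit vector $\bigotimes_y(\cos\theta_y|0\rangle+\sin\theta_y|1\rangle)$, with $\theta_y=\pi(y-1)/(2\ell)$, its expectation is
\[
\frac\ell2\sin^2\frac{\pi}{2\ell}\le\frac{\pi^2}{8\ell}.
\]
So some sector with $n$ particles, $1\le n\le\ell$, has an eigenvalue at most $\pi^2/(8\ell)$. The largest row sum of a non-negative matrix is at least its largest eigenvalue. Hence some state in this sector survives with probability at least $e^{-\pi^2t/(8\ell)}$.

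In terms of the wedge, survival means that $\lambda_0\le\ell+1-n$ and $\lambda_n=0$ up to time $t$. By monotonicity the uneroded wedge has the greatest chance of this. So with probability at least $e^{-\pi^2t/(8\ell)}$, all its flips up to time $t$ occur within distance $\ell$ of its apex. This event depends only on the marks within distance $\ell+1$ of the apex.

For $\kappa>0$, monotonicity lets us start from the octagon $\{|i|,|j|\le20\ell,\ |i|+|j|\le30\ell\}$. Its eight corners are at least $10\ell$ apart, and near each it coincides with a rotated or reflected wedge. Elsewhere its boundary is straight or a perfect staircase, and no spin can flip. The eight events above are independent. When all of them occur, the octagon evolves as the eight wedges do, and the origin stays up. For $\kappa=0$ use the square and its four corners.
\end{proof}

\begin{proof}[Proof of Eq.~(\ref{low})]
A solid initial droplet is too improbable, so in the spirit of \cite{fss} we let a sparse pattern grow into one. We choose a pattern with only four vulnerable spins.

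Let $r=20\ell$ and $T=400r^2$. Let $F$ be the set of sites of $[-r-1,r+1]^2$ for which $i$ or $j$ is within $1$ of $\{-r,0,r\}$. This frame has at most $800\ell$ sites and encloses four square cells of side $r-3$. When $F$ is all up, each of its spins other than the four outer corners has $a\le1$, $b\le2$. Consider the following increasing events:
\begin{enumerate}
\item[(i)] $F$ is initially up. This has probability at least $x^{800\ell}$.
\item[(ii)] A given outer corner stays up during $[0,T]$. This has probability $P_{min}(T)$.
\item[(iii)] The process started with one given cell down and all other spins up is all up at time $T$. This has probability at least $1/2$, by Lemma~\ref{erode}.
\end{enumerate}
Suppose that all nine events occur. Then $F$, which contains the origin, stays up during $[0,T]$, and by monotonicity the cells are up at time $T$. Lemma~\ref{hold} applies from that time on. With $g=-\ln P_{min}$, which is non-decreasing, the FKG inequality and the Markov property give
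\begin{equation}
g(t)\le4g(1.6\times10^5\ell^2)+800\Lambda\ell+4\ln2+\pi^2t/\ell .
\end{equation}

For $t>10^8\Lambda$ choose $\ell=\lfloor10^{-4}\sqrt{t/\Lambda}\rfloor$. Since $\Lambda\ge\ln2$, we obtain
\[
g(t)\le4g(t/100)+C_1\sqrt{\Lambda t}
\]
for an absolute constant $C_1$. For $\Lambda\le t\le10^8\Lambda$, Lemma~\ref{hold} with $\ell=1$ gives $g(t)\le41^2\Lambda+\pi^2t\le C_1\sqrt{\Lambda t}$, after enlarging $C_1$ if necessary. As $4/\sqrt{100}<1/2$, induction gives $g(t)\le2C_1\sqrt{\Lambda t}$ for all $t\ge\Lambda$.
\end{proof}

\begin{proof}[Proof of Eq.~(\ref{up})]
We replace the scale by scale argument of \cite{fss} with a single Peierls estimate. Rare local events are grouped into well separated clusters, in the manner of multiscale contours \cite{fs} and of sparse sets of errors in cellular automata \cite{fmt}. We work first on the torus. Put
\[
\varepsilon=x^{1/12},\qquad K=\lceil\ln(1/\varepsilon)\rceil,\qquad T(r)=2000Kr^2,\qquad A=\varepsilon^{-2}.
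\]
Take $x_0$ small enough that $K\le\Lambda$ and $A\ge10^5K/\varepsilon$.

\emph{Step 1: bad boxes and clusters.} Let $B(v,r)$ be the box with centre $v$ and integer radius $r\ge12$. Call it \emph{bad} if one of the following holds:
\begin{enumerate}
\item[(a)] $r=12$ and the spin at $v$ is initially up;
\item[(b)] $r\le L/4$, and the process started with up spins exactly on $B(v,r)$ still has an up spin at time $T(r)$;
\item[(c)] there are distinct sites $v=v_1,\dots,v_r$, each at distance $1$ from the previous one, carrying raising marks at times $\varepsilon r\ge t_1>\dots>t_r$.
\end{enumerate}
Events (a) and (b) each have probability at most $\varepsilon^r$, the latter by Lemma~\ref{erode}. Event (c) has probability at most $8^r(\varepsilon r)^r/r!\le(8e\varepsilon)^r$. So a box is bad with probability at most $(25\varepsilon)^r$. Badness depends only on the initial spins and marks inside the box, so disjoint boxes are independent.

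There are finitely many bad boxes. Go through them in order of decreasing radius, and select each one that is disjoint from those already selected. Then
\begin{equation}
\text{every bad box meets a selected box of at least the same radius.}
\label{vit}
\end{equation}

The \emph{mass} of a group of selected boxes is the sum of their radii. Start with single boxes, and keep merging any two groups, of masses $m$ and $m'$, whose distance is at most $A\min(m,m')^2$. Call the final groups \emph{clusters}. For a cluster $G$ of mass $m$,
\begin{equation}
\text{no selected box of radius greater than $m$ is within distance $Am^2$ of $G$.}
\label{iso}
\end{equation}
Indeed, such a box would belong to a heavier cluster, which would have merged with $G$.

\emph{Step 2: heavy clusters are rare.} We claim that for small $x_0$ and any site $u$,
\begin{equation}
\Pr[\text{some cluster of mass $m$ has a box centred at }u]\le x^{m/36}.
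\label{peierls}
\end{equation}

Let the cluster have $n\le m/12$ boxes. Represent each merger $e$ by a shortest vector $z_e\ne0$ between the two groups. It joins boundary sites of two boxes, and these links form a tree on the boxes. We have $|z_e|\le A\mu_e^2$, where $\mu_e$ is the smaller mass in the merger.

Next, $\prod_e\mu_e\le2^m/(2m)$. This holds for a single box. It is preserved when masses $m_1\le m_2$ merge to give $m$, since
\[
m_1\,\frac{2^{m_1}}{2m_1}\,\frac{2^{m_2}}{2m_2}=\frac{2^m}{4m_2}\le\frac{2^m}{2m}.
\]
Hence $\prod_e|z_e|\le Z$, where $Z=A^n4^m$. The number of lists of vectors obeying this bound is at most
\[
Z^3\Big(\sum_{z\ne0}|z|^{-3}\Big)^{n-1}\le C^mA^{3n}\le C^m\varepsilon^{-m/2}.
\]

Root the tree at the box centred at $u$, and order the children of each box by the position of their links along its boundary. There are at most $4^n$ ordered trees and $2^m$ lists of radii. A box of radius $r$ with $k$ children has at most $\binom{8r+k-1}{k}\le2^{8r+k}$ choices for the starting sites of these links. It has at most $8r\le2^r$ choices for the site where the link from its parent ends. These data and the vectors determine the boxes. There are therefore at most $C^m\varepsilon^{-m/2}$ possible clusters.

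The boxes of each possible cluster are disjoint, so they are all bad with probability at most $(25\varepsilon)^m$. The total is at most $(C\sqrt\varepsilon)^m\le\varepsilon^{m/3}$, which proves Eq.~(\ref{peierls}).

\emph{Step 3: one cluster dies quickly.} In this step and the next, assume that all clusters have mass at most $L/20$. By (a) and (\ref{vit}), each initial up spin is within distance $12$ of a selected box. Assign it to the cluster of one such box. Let $X_G$ be the set assigned to a cluster $G$ of mass $m$.

The set $X_G$ is covered by the squares $B(u,2r)$, where $B(u,r)$ runs over $G$. As in \cite{al}, repeatedly replace two rectangles at distance at most $2$ by the smallest rectangle containing both. The longest side plus one is subadditive under this operation, and its initial sum is $\sum(4r+2)\le5m$. We end with rectangles at mutual distance at least $3$, each contained in $B(u,5m)$ for some centre $u$ of $G$.

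None of these boxes $B(u,5m)$ is bad, by (\ref{vit}) and (\ref{iso}). So the process started from $X_G$ alone stays within distance $5m$ of the centres of $G$. By (b) and monotonicity, it has died out by time $T(5m)$.

\emph{Step 4: clusters do not interact.} Order the clusters by increasing mass. Let $Y$ be the union of the sets assigned to the clusters after $G$. Its distance from $G$ exceeds $Am^2-12$. We claim that the process started from $Y$ has no up spin within distance $5m+2$ of $G$ up to time $T(5m)$.

Suppose that it has one at $w$, and put $r=\lceil T(5m)/\varepsilon\rceil$. The choice of $A$ gives $r+5m+14\le Am^2$, so $w$ is at distance at least $r$ from $Y$. A site outside $Y$ first becomes up at a raising mark, at which time one of its eight neighbours is already up. Tracing these first times back from $w$ gives a sequence as in (c). So $B(w,r)$ is bad. By (\ref{vit}), a selected box of radius at least $r>m$ lies within distance $r+5m+2\le Am^2$ of $G$. This contradicts (\ref{iso}) and proves the claim.

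The up spins of the processes from $X_G$ and from $Y$ thus stay at distance at least $3$ until the former have disappeared. The process from $X_G\cup Y$ is therefore their union. By induction over the clusters, the full process is the union of the processes from the sets $X_G$.

\emph{Step 5: summation.} By Eq.~(\ref{peierls}), for small $x_0$,
\begin{equation}
\Pr[\text{some cluster has mass}>L/20]\le L^2\sum_{m>L/20}x^{m/36}\le x^{cL}.
\label{big}
\end{equation}
Outside this event, the origin can be up at a time $s\ge t$ only if some cluster with $T(5m)>t$ has a centre within distance $5m$ of it. Such a cluster has mass at least $m_0=\max\{12,\sqrt{t/(5\times10^4\Lambda)}\}$. The probability that one exists is at most
\[
\sum_{m\ge m_0}(10m+1)^2x^{m/36}\le x^{m_0/72}\le \exp\big(-c\sqrt{\Lambda t}\,\big).
\]
On a bounded time interval, the history of the origin on the torus converges in law to that on the infinite lattice. Restrict $s$ to $[t,t']$, let $L\to\infty$, and then let $t'\to\infty$. This proves Eq.~(\ref{up}).
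\end{proof}

Equation~(\ref{low}) includes the value $x=0.4$ simulated in \cite{ms}. The form $t^{-\gamma}e^{-t/\tau}$ can therefore describe only a transient, for any $\kappa$. For small $x$, the stretching exponent is exactly $1/2$ for both $\kappa=0$ and $\kappa>0$.

Let $P_{maj}(t)$ be the probability that the origin stays down during $[0,t]$. For $x\le x_0$, Step 5 also gives $P_{maj}(\infty)=1-Q(0)\ge1-x^{1/6}$, and $P_{maj}(t)-P_{maj}(\infty)\le Q(t)$. This proves the saturation of the majority persistence in this range.

\subsection{Exit probability}

\begin{theorem}\label{exit}
For every $\kappa\ge0$, $L\ge31$ and $x\le x_0$,
\[
x^{4L}\le E(x)\le x^{cL},\qquad x^{4L}\le f_p\le x^{cL}.
\]
Moreover $f_a=0$ for $\kappa\le2$, while $x^{31L}\le f_a\le x^{cL}$ for $\kappa>2$. The lower bounds hold for all $x\le1/2$.
\end{theorem}

\begin{proof}
By Steps 3 and 4 above, all up spins disappear unless the event in Eq.~(\ref{big}) occurs. This gives the upper bounds. Theorem~\ref{class} gives $f_a=0$ for $\kappa\le2$.

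For $x\le1/2$, any prescribed pattern on $k$ sites has initial probability at least $x^k$. Two adjacent up rows are stable whatever lies outside them. Together with two adjacent down rows, they prevent both ground states. Together with two adjacent up columns, they enclose a square that eventually turns up, by Lemma~\ref{erode} with the spins reversed. For $\kappa>2$, the band of width $31$ in Theorem~\ref{count}(c), with a blinker inserted, forces an active final class.
\end{proof}

In \cite{ms} the exit probability was fitted to $[1+\tanh(\lambda X)]/2$, with $X=(2x-1)L^{1/\nu}$ and $\nu\approx1.26$. At fixed $x<1/2$ this would give $-\ln E\propto L^{0.8}$, whereas the true order for small $x$ is $L$. Discarding the frozen samples does not alter this, since $f_p\to0$. The fit may hold near $x=1/2$, but it cannot extend to the tails.

\section{Summary and conclusions}

The set of final states changes at three values of the second neighbour coupling. Staircases appear for $\kappa>0$. For $\kappa>1$, diagonal walls can cross in stable pinwheels, and for even $L$ the number of frozen states rises from $e^{\Theta(L)}$ to $e^{\Theta(L^2)}$. For $\kappa>2$, and only then, local anti-ferromagnetic motifs and iso-energetic active states survive. The freezing probability measured in \cite{ms} shows no visible change at $\kappa=1$, which suggests that patchworks are seldom reached despite their number.

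The relaxation from a strongly biased state has the same form for all $\kappa$. The persistence probability and the density of minority spins both decay as $\exp[-\Theta(\sqrt{t\ln(1/x)})]$, and the exit and freezing probabilities as $\exp[-\Theta(L\ln(1/x))]$. The constants in the bounds do not depend on $\kappa$, although the true prefactors in the exponents may.

Some questions remain open. For $\kappa>2$ we have constructed final classes but have not listed them all. The upper bounds in Theorems~\ref{pers} and \ref{exit} need small $x$, and ordering for every $x<1/2$ is unproved even at $\kappa=0$ \cite{gs}. At $x=1/2$ our arguments determine neither the limits of $f_p$ and $f_a$ (for $\kappa>2$ in the latter case) nor the persistence exponent.

\end{document}
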